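\documentclass{article}

\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill $\Box$ \medskip}
\newenvironment{smalldef}{\medskip\noindent\textbf{Definition:}}{\medskip}

\begin{document}

\title{On Locked Tree Linkages:\\ Obtuse Angles Stay Obtuse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Biedl et al.\ proved that a tree linkage in the plane can lock, and
  that a tree with $N$ links can have $2^{\Omega(N)}$ configurations,
  no two of them joined by a motion that avoids self-intersection.  We
  give a short proof of these results, for all the trees and starting
  configurations covered by their theorem.  Each branch of the tree has
  two obtuse angles, and we show that none of these angles can be the
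  first to become a right angle.  The only tools are the cosine rule
  and continuity.
\end{abstract}

\section{Introduction}

A \emph{tree linkage} is a tree with a positive length assigned to each
edge.  Its vertices are called \emph{joints} and its edges
\emph{links}.  A \emph{configuration} draws the links in the plane as
segments of the assigned lengths, and is always required to be
\emph{simple}: two links may meet only at a joint that they share.  A
\emph{motion} is a continuous path of configurations, and two
configurations are \emph{equivalent} if a motion joins them.  No motion
changes the cyclic order of the links around a joint, so the question of
interest is whether two configurations with the same cyclic orders can
be inequivalent.  If so, we say that the tree \emph{locks}.

Paths do not lock, by the theorem of Connelly, Demaine, and
Rote~\cite{cdr03}; see also Streinu~\cite{streinu}.  Biedl et
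al.~\cite{biedl,biedl-note} showed that trees can.\footnote{All
comparisons here are with the full report~\cite{biedl}.  We have not
consulted the text of the shorter journal note~\cite{biedl-note}.}
Their tree consists of $n\ge 5$ three-link petals around a common joint.
Their proof confines one joint of each petal to a moving circular arc
and another to a moving quadrilateral.  It takes three geometric lemmas,
and an appendix to solve a system of six inequalities for the link
lengths.

Connelly, Demaine, and Rote~\cite{cdr02} later found a more systematic
proof.  They pass to a limiting configuration in which links touch,
certify its rigidity with an equilibrium stress, and show by a
topological argument that small perturbations of a rigid self-touching
configuration are locked.  This theory, with the reduction rules
of~\cite{shapes}, led to locked trees with eleven links~\cite{charlton}
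and with eight~\cite{ballinger}.  The verification of an individual
tree can then be very brief, but it rests on the theory of self-touching
configurations and on the perturbation theorem.

This note gives a direct proof that needs neither that theory nor the
lemmas of~\cite{biedl}.  We take from Biedl et al.\ their tree, the
constraints on its lengths, the idea of playing the petal angles against
their sum $2\pi$, and the idea of joining many copies of the tree.  (They
credit the circular design to a chain of Joe Mitchell.)  Our
contribution is the invariant: \emph{two angles in each petal are
obtuse}.  Its preservation follows from one short lemma, and suitable
lengths come from perturbing a right triangle.  The invariant holds in
every starting configuration allowed by~\cite[Theorem~5]{biedl}, so that
theorem is recovered in full.

Section~\ref{sec:preliminaries} describes the tree and the idea of the
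proof, and Section~\ref{sec:construction} chooses the lengths.
Section~\ref{sec:obtuse} proves the lemma, from which
Section~\ref{sec:lock} derives the theorem and its corollaries.
Section~\ref{sec:conclusion} ends with a question.

\section{Preliminaries}
\label{sec:preliminaries}

A \emph{flower} is a tree made of $n$ chains $OA_iB_iC_i$, its
\emph{petals}, which share the joint $O$.  The link lengths are
\[
  \|OA_i\|=1,\qquad \|A_iB_i\|=l_1,\qquad \|B_iC_i\|=l_2 .
\]
We call the links $OA_i$ \emph{spokes}, and number them counterclockwise,
modulo $n$.  They cut the open unit disk about $O$ into $n$ open sectors.
Let $W_i$ be the sector from $OA_{i-1}$ to $OA_i$.  Its angle $\theta_i$
is the \emph{petal angle}, and $\sum_i\theta_i=2\pi$.  When discussing
one petal we drop the index and write $A'$ for $A_{i-1}$.  Angles written
$\angle XYZ$ are unsigned and lie in $[0,\pi]$; a straight angle counts
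as obtuse.

\subsection{The Intuition}

Fold each petal into its sector so that $\angle OBA$ and $\angle OCB$ are
obtuse, as in Figure~\ref{fig:petal}.  As long as these angles are at
least $\pi/2$, the petal props its sector open.  If the other $n-1$
sectors are propped open, little room is left for this one.  But the
links are so long that a right angle at $B$ or at $C$ would need more
room than that.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=6]
  \coordinate (O) at (0,0);
  \coordinate (Ap) at (1,0);
  \coordinate (A) at (45:1);
  \coordinate (B) at (12:0.58);
  \coordinate (C) at (32:0.17);
  \coordinate (X) at (12:0.424);
  \fill[black!7] (O) -- (Ap) arc (0:45:1) -- cycle;
  \draw[very thick] (Ap) -- (O) -- node[above left] {$1$} (A)
        -- node[right] {$l_1$} (B) -- node[above,pos=0.6] {$l_2$} (C);
  \draw[dashed] (B) -- (O) -- (C);
  \draw[dotted] (A) -- (X);
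  \draw (B) ++(76.6:0.04) arc (76.6:192:0.04);
  \draw (C) ++(212:0.025) arc (212:364:0.025);
  \foreach \p in {O,Ap,A,B,C} \fill (\p) circle (0.008);
  \fill (X) circle (0.005);
  \node[left] at (O) {$O$};
  \node[right] at (Ap) {$A'$};
  \node[above] at (A) {$A$};
  \node[right] at (B) {$B$};
  \node at (0.185,0.13) {$C$};
  \node[below] at (X) {$X$};
  \node at (20:0.86) {$W$};
\end{tikzpicture}
\caption{A petal with its two obtuse angles, not to scale.  The point
$X$ appears in the proof of Lemma~\ref{lem:key}.}
\label{fig:petal}
\end{center}
\end{figure}

\section{Constructing a Locked Tree}
\label{sec:construction}

Let $l_1,l_2<1<l_1+l_2$, so that there is a triangle $\Delta$ with sides
$1$, $l_1$, $l_2$.  Let $\theta_m$ be its angle opposite $l_1$, and let
$\beta=\arcsin l_1\in(0,\pi/2)$.  We impose two constraints:
\begin{align}
  (n-1)\theta_m+\beta &> 2\pi, \label{eq:tight}\\
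  l_2 &> \sin\beta\cos\beta. \label{eq:long}
\end{align}

\begin{lemma}
\label{lem:lengths}
For every $n\ge5$, the lengths can be chosen so that \eqref{eq:tight}
and \eqref{eq:long} hold, $\theta_m<2\pi/n$, and the angle of $\Delta$
opposite the unit side is obtuse.
\end{lemma}

\begin{proof}
Let $\bar\theta=2\pi/n<\pi/2$.  For small $\epsilon>0$, put
$\theta_m=\bar\theta-\epsilon$ and $\beta=\bar\theta+n\epsilon$.  Then
$(n-1)\theta_m+\beta=2\pi+\epsilon$.  Let $\Delta$ have vertices
$O=(0,0)$, $A=(\cos\theta_m,\sin\theta_m)$, and $B=(l_2,0)$, where
\[
  l_2=\cos\theta_m-\sqrt{\sin^2\beta-\sin^2\theta_m}.
\]
Then $l_1=\|AB\|=\sin\beta$, and the angle at $B$ is obtuse because
$0<l_2<\cos\theta_m$.  As $\epsilon\to0$, the two sides of
\eqref{eq:long} tend to $\cos\bar\theta$ and
$\sin\bar\theta\cos\bar\theta$, so \eqref{eq:long} holds for small
$\epsilon$.
\end{proof}

For such lengths we define two configurations of the flower, both with
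equally spaced spokes.  In the \emph{open} configuration, each petal is
stretched straight out from $O$.  For the \emph{closed} configuration,
lengthen the side $OB$ of $\Delta$ so slightly that the angle at $O$
stays below $2\pi/n$ and the angle at $B$ stays obtuse.  Erect a copy
$OA_iB_i$ of this triangle on each spoke, with $B_i\in W_i$, and put
$C_i$ on $OB_i$ at distance $l_2$ from $B_i$.  The triangles meet only at
$O$, and $C_i\ne O$, so this configuration is simple.

\section{Obtuse Configurations}
\label{sec:obtuse}

From now on, $n$, $l_1$, and $l_2$ are any parameters that satisfy
\eqref{eq:tight} and \eqref{eq:long}.

\begin{smalldef}
A configuration of the flower is \emph{obtuse} if, in every petal, $B$
and $C$ lie in $W$ and the angles $\angle OBA$ and $\angle OCB$ are
greater than $\pi/2$.
\end{smalldef}

The closed configuration is obtuse, with $\angle OCB=\pi$.  If the two
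angles of a petal are merely at least $\pi/2$, the cosine rule gives
$\|OC\|^2+l_2^2\le\|OB\|^2\le 1-l_1^2$, and hence
\begin{equation}
\label{eq:distances}
  \|OC\|<\|OB\|,\qquad l_2<\|OB\|\le\cos\beta<1 .
\end{equation}

\begin{lemma}
\label{lem:key}
Suppose that, in every petal, $B$ and $C$ lie in $W$ and the angles
$\angle OBA$ and $\angle OCB$ are at least $\pi/2$.  Then every petal
angle lies in $(\theta_m,\beta)$, and the configuration is obtuse.
\end{lemma}

\begin{proof}
By \eqref{eq:distances}, there is a point $X\ne B$ on $OB$ with
$\|OX\|=l_2$.  The angle $\angle XBA$ is at least $\pi/2$, so
$\|AX\|>l_1$.  Thus $\triangle AOX$ shares the sides $1$ and $l_2$ with
$\Delta$ and has a longer third side.  It follows that
$\theta>\angle AOX>\theta_m$.  This is true of every petal, so
\eqref{eq:tight} gives
\[
  \theta<2\pi-(n-1)\theta_m<\beta .
\]
In particular, $\angle AOB$ and $\angle BOC$ are less than $\beta$.  A
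right angle at $B$ or at $C$ would now give, respectively,
\[
  l_1=\sin\angle AOB<\sin\beta
  \qquad\text{or}\qquad
  l_2=\|OB\|\sin\angle BOC<\cos\beta\sin\beta .
\]
The first contradicts the definition of $\beta$, and the second
contradicts \eqref{eq:long}.
\end{proof}

\section{Trees Can Lock}
\label{sec:lock}

\begin{theorem}
\label{thm:main}
A flower that starts in an obtuse configuration remains obtuse during any
motion, and all its petal angles remain in $(\theta_m,\beta)$.
\end{theorem}

\begin{proof}
Being obtuse is an open condition, so if it ever fails, it fails at a
first instant.  At that instant, by continuity, each petal has its two
angles at least $\pi/2$ and has $B$ and $C$ in the closure of $W$.  These
joints are not on the unit circle, by \eqref{eq:distances}, and not on a
spoke, by simplicity.  So they lie in $W$, and Lemma~\ref{lem:key} shows
that the configuration is obtuse after all.  The same lemma bounds the
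petal angles.
\end{proof}

For the lengths of Lemma~\ref{lem:lengths}, the closed configuration is
obtuse and the open one is not, so no motion joins them.  They have the
same cyclic order at $O$.  Thus \emph{for every $n\ge5$ there is a flower
with $n$ petals that locks.}

\begin{corollary}
For every $N\ge16$, some $N$-link tree has
$2^{\lfloor (N+1)/17\rfloor}$ pairwise inequivalent configurations, all
with the same cyclic order of links at every joint.
\end{corollary}

\begin{proof}
Take the five-petal flower of Lemma~\ref{lem:lengths}.  Open or closed,
it lies within distance less than $3$ of $O$.  A ray from $O$ that runs
strictly between $OA_0$ and the closed position of $OB_1$ meets both
configurations only at $O$.  Rotate the flower so that this ray points
down.

Let $k=\lfloor(N+1)/17\rfloor$.  For $j=1,\dots,k$, center a copy of the
flower at $(6j,3)$ and join its center to $(6j,0)$ by a link.  Join the
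points $(6j,0)$ by a chain along the $x$-axis.  This uses $17k-1$ links;
prolong the chain to bring the total to $N$.  Making each flower open or
closed independently gives $2^k$ simple configurations with the same
cyclic orders.  Any two of them differ in some flower, and a motion
between them would restrict to a motion between the open and closed
configurations of that flower.
\end{proof}

It remains to recover the exact statement of Biedl et al.  Their
constraints on the lengths imply all of ours; they write
\eqref{eq:tight} as $\alpha<\theta_m$, where
$\alpha=(2\pi-\beta)/(n-1)$.  They call a petal \emph{restricted} if
\begin{itemize}
\item $\theta<\beta$;
\item $B$ lies on the open minor arc $PQ$ of the circle of radius $l_1$
  about $A$, where $P$ and $Q$ are the first points of this circle on
  the rays $OA'$ and $OA$; and
\item $C$ lies in the interior of the quadrilateral $ORBS$, where $R$ and
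  $S$ are the feet of the perpendiculars from $B$ to $OA'$ and $OA$.
\end{itemize}

\begin{corollary}[{\cite[Theorem~5]{biedl}}]
If every petal is initially restricted, then all petal angles stay in
$(\alpha,\beta)$ during any motion.
\end{corollary}

\begin{proof}
Let $F$ be the foot of the perpendicular from $A$ to $OA'$.  As $P$ lies
between $O$ and $F$, every other point of $OP$ is farther than $l_1$ from
$A$.  Hence the open arc $PQ$, and with it $B$, is interior to
$\triangle OFA$.  The interiors of $OFA$ and $ORBS$ lie in $W$, and these
polygons are inscribed in the circles with diameters $OA$ and $OB$.  So
$B$ and $C$ are strictly inside these respective circles, which means
that $\angle OBA$ and $\angle OCB$ are obtuse.  Theorem~\ref{thm:main}
applies, and $(\theta_m,\beta)\subset(\alpha,\beta)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The tree of Biedl et al.\ locks because none of its $2n$ obtuse angles
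can be the first to reach $\pi/2$.  The argument takes place entirely
among simple configurations, and it gives a test for explicit lengths.
For example, the eight-petal flower with lengths in the ratio $18:13:10$
locks: here $\Delta$ is obtuse, $\theta_m\approx44.90^\circ$,
$\beta\approx46.24^\circ$, and $l_2>1/2$, so all the conditions of
Lemma~\ref{lem:lengths} hold.

The method of~\cite{cdr02} applies to many more linkages than ours does,
and it has produced smaller locked trees than our smallest flower, which
has fifteen links.  Does the eight-link tree of~\cite{ballinger} also have
an invariant as simple as a list of obtuse angles?

\end{document}
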